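\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\R{\mathcal{R}}
\def\G{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\reals{\mathbb{R}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\EE}{\mathbf{Exp}}
\DeclareMathOperator{\Prob}{\mathbf{Prob}}

\begin{document}
\title{Optimal-Size Relative $(p,\eps)$-Approximations\\ for Well-Behaved Range Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A range space is well behaved if, on any $m$ of its points, it induces only $O(m\phi(m)k^c)$ ranges of size at most $k$, where $\phi$ grows slowly and $c>0$ is a constant. Ezra showed that such spaces have weighted relative $(p,\eps)$-approximations that are smaller than those of general range spaces when $p\ll\eps$. We determine their optimal size. For every $p$ and every $\eps$ below a constant, it is in the worst case
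\[
\Theta\left(\frac{1}{p\eps^2}\ln\left(1+(\eps^2\Phi)^{1/(c+2)}\right)\right),\qquad \Phi=\phi\bigl(1/(p\eps)\bigr).
\]
An approximation of this size can be constructed in expected polynomial time. The upper bound removes both the $\log\log(1/p)$ and the $\log(1/\eps)$ terms from Ezra's bound, as well as all logarithmic factors from the later discrepancy-based bounds. For halfspaces in two and three dimensions we obtain the tight bounds $\Theta(1/(p\eps^{4/3}))$ and $\Theta(1/(p\eps^{3/2}))$.

We also show that the general bound fails without weights. For constant $\phi$ we improve the best unweighted bound, and prove that the new one is optimal up to a factor of $O(\log(1/\eps))$.
\end{abstract}

\section{Introduction}

Relative approximations are small summaries of a point set that support approximate range counting~\cite{HS11}. Let $(X,\R)$ be a finite range space, that is, a finite set $X$ and a family $\R$ of its subsets, called \emph{ranges}. For $Z\subseteq X$ write $\overline Z(\tau)=|\tau\cap Z|/|Z|$. Given $0<p,\eps<1$, a \emph{weighted relative $(p,\eps)$-approximation} is a probability measure $w$ on $X$ such that
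\begin{equation}\label{eq:def}
|w(\tau)-\overline X(\tau)|\le\eps\max\{\overline X(\tau),p\}\qquad\text{for all }\tau\in\R .
\end{equation}
Its \emph{size} is the number of points of nonzero weight. It is \emph{unweighted} if $w=\overline Z$ for some $Z\subseteq X$.

The \emph{traces} on a set $Y\subseteq X$ are the distinct sets $\tau\cap Y$, for $\tau\in\R$. Let $c>0$, and let $\phi:[1,\infty)\to[1,\infty)$ be nondecreasing. Following Ezra~\cite{Ezra13}, we call $(X,\R)$ \emph{$(\phi,c)$-well behaved} if, for all $m,k\ge1$, every $m$-point subset has at most $A\,m\phi(m)k^c$ traces of size at most $k$, where $A$ is a constant. We call $\phi$ \emph{slowly growing} if $\phi(m^2)=O(\phi(m))$. Such a function is at most polylogarithmic; examples are constants, $\log^*$, and powers of the logarithm. Throughout the paper we put
\[
d:=c+1 .
\]
Hidden constants may depend on $A$, $c$ and the VC-dimension. They depend on $\phi$ only where $\phi$ is assumed to be slowly growing.

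\paragraph{Previous results.}
Every range space of bounded VC-dimension has an unweighted relative $(p,\eps)$-approximation of size $O(\log(2/p)/(p\eps^2))$, by the work of Li, Long and Srinivasan~\cite{LLS01} and of Har-Peled and Sharir~\cite{HS11}. For well-behaved spaces, Ezra~\cite{Ezra13} used the Local Lemma to construct weighted approximations of size
\begin{equation}\label{eq:ezra}
O\left(\frac{\max\{\log\log(1/p),\log\phi(n_1)\}+\log(1/\eps)}{p\eps^2}\right),
\qquad n_1=\Theta\left(\frac{\log(1/(p\eps))}{p\eps^2}\right).
\end{equation}
She left open the removal of the terms $\log\log(1/p)$ and $\log(1/\eps)$.

A second line of work lowers the exponent of $1/\eps$, at the price of logarithmic factors, and yields unweighted approximations. For halfplanes, Har-Peled and Sharir~\cite{HS11} obtained the size $O(\log^{4/3}(1/(p\eps))/(p\eps^{4/3}))$. Ezra~\cite{Ezra16} treated abstract range spaces by means of size-sensitive discrepancy, and her bounds were sharpened using the shallow packing lemma~\cite{DG14,DEG16,Mus16}. For constant $\phi$, the resulting bound of Dutta and Ghosh~\cite{DG14} is
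\begin{equation}\label{eq:dg}
O\left(\frac{1}{p\eps^{2d/(d+1)}}\left(\log\frac1{p\eps}\cdot\log\log\frac1{p\eps}\right)^{2d/(d+1)}\right).
\end{equation}
Neither of \eqref{eq:ezra} and \eqref{eq:dg} implies the other. Lower bounds are known for two special cases: $p$-nets~\cite{KMP16,PT13}, which correspond to constant $\eps$, and absolute approximations~\cite{Ale90}, which correspond to constant $p$.

\paragraph{Our results.}
For $\Phi\ge1$ define
\[
N(p,\eps,\Phi):=\frac{\ln\bigl(1+(\eps^2\Phi)^{1/(d+1)}\bigr)}{p\eps^2}
=\begin{cases}
\Theta\left(\dfrac{\Phi^{1/(d+1)}}{p\eps^{2d/(d+1)}}\right)&\text{if }\eps^2\Phi\le1,\\[3mm]
\Theta\left(\dfrac{\log(2\eps^2\Phi)}{p\eps^2}\right)&\text{if }\eps^2\Phi\ge1.
\end{cases}
\]
Let $\phi$ be slowly growing, and put $\Phi=\phi(1/(p\eps))$. We show that every $(\phi,c)$-well-behaved space has a weighted relative $(p,\eps)$-approximation of size $O(N(p,\eps,\Phi))$ (Theorem~\ref{thm:upper}). We also show that this is optimal for every such $\phi$, every $c>0$, every $p$, and every $\eps$ below a constant (Theorem~\ref{thm:lower}).

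The bound is always $O(\log(2\phi(1/p))/(p\eps^2))$, which settles both of Ezra's questions. For constant $\phi$ it is \eqref{eq:dg} with no logarithmic factors. Our weights are arbitrary nonnegative numbers, whereas those in~\cite{Ezra13} take two values.

Some weighting is unavoidable. For constant $\phi$, we show in Theorem~\ref{thm:unweighted} that the worst-case size of unweighted approximations is
\[
O\left(\frac{\log(1/(p\eps))}{p\eps^{2d/(d+1)}}\right)
\qquad\text{and}\qquad
\Omega\left(\frac{\log(1/(p\eps))}{p\eps^{2d/(d+1)}\log(1/\eps)}\right).
\]
The first bound improves \eqref{eq:dg} and the planar bound of~\cite{HS11}. The second shows that, for a small constant $\eps$, the general bound of~\cite{LLS01} cannot be improved for well-behaved spaces unless weights are used.

Our construction combines chaining with partial coloring, as did Matou\v{s}ek~\cite{Mat95} and, in size-sensitive form, the authors of~\cite{Ezra16,DG14,DEG16}. Those works complete the partial coloring to a full one, which for constant $\phi$ costs a logarithmic factor. We instead change the weights after each partial coloring, a scheme taken from the graph sparsifiers of Reis and Rothvoss~\cite{RR20}. Packings are measured with respect to the current weights, and the errors of the rounds then form a geometric series.

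The lower bound places copies of a small random range space on the edges of a sparse random hypergraph. Random constructions of small shallow-cell complexity were used for nets by Kupavskii, Mustafa and Pach~\cite{KMP16}.

\section{The Construction for Well-Behaved Range Spaces}

\subsection{Preliminaries}

Fix $p$. For probability measures $\nu,\nu'$ on $X$, we say that $\nu'$ is \emph{$\eta$-close} to $\nu$ if $|\nu'(\tau)-\nu(\tau)|\le\eta\max\{\nu(\tau),p\}$ for all $\tau\in\R$. In that case $\max\{\nu'(\tau),p\}\le(1+\eta)\max\{\nu(\tau),p\}$. Hence a sequence of steps with errors $\eta_1,\eta_2,\ldots$, where $\sum_i\eta_i\le1$, has total error at most
\begin{equation}\label{eq:compose}
\prod_i(1+\eta_i)-1\le2\sum_i\eta_i .
\end{equation}

An \emph{$(s,\delta)$-packing} for $\nu$ is a family of ranges of measure at most $s$ in which $\nu(\sigma\triangle\tau)>\delta$ for any two distinct members $\sigma,\tau$.

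\begin{lemma}[Shallow packing lemma; Mustafa~\cite{Mus16}, see also~\cite{DEG16}]\label{lem:packing}
Suppose that every set of at most $m$ points has at most $T(m,k)$ traces of size at most $k$, where $T$ is nondecreasing in both arguments. Then for every probability measure $\nu$ and all $0<\delta\le s\le2$, an $(s,\delta)$-packing has at most $C\cdot T(C/\delta,Cs/\delta)$ members, where $C$ depends only on the VC-dimension.
\end{lemma}

The lemma is usually stated for the uniform measure. To obtain the form above, approximate $\nu$ by a rational measure and replace each point by a proportional number of copies. Copying points preserves both the VC-dimension and the bound $T$.

The construction uses only the following property of the range space, for some $\Phi\ge1$:
\begin{equation}\label{eq:P}
\text{for all $\nu$, all $s\in[p,2]$ and all $u\ge1$, an $(s,s/u)$-packing has at most $\Phi u^d/s$ members.}
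\end{equation}
By Lemma~\ref{lem:packing}, applied with $T(m,k)=Am\phi(n)k^c$, a $(\phi,c)$-well-behaved space on at most $n$ points satisfies \eqref{eq:P} with $\Phi=O(\phi(n))$, for every $p$.

\begin{lemma}[Lovett and Meka~\cite{LM15}]\label{lem:LM}
Let $v_1,\ldots,v_M\in\reals^m$, let $\lambda_1,\ldots,\lambda_M\ge0$ satisfy $\sum_ie^{-\lambda_i^2/16}\le m/16$, and let $\delta>0$. Then there is $y\in[-1,1]^m$ such that $|\langle y,v_i\rangle|\le\lambda_i\|v_i\|_2$ for all $i$, and $|y_x|\ge1-\delta$ for at least $m/2$ coordinates $x$. It can be found in expected time polynomial in $m$, $M$ and $1/\delta$.
\end{lemma}

\subsection{The Construction}

We proceed in rounds, each of which removes a constant fraction of the support. Put
\[
\eta(h):=\sqrt{\frac{\ln(1+(\Phi/h)^{1/d})}{h}} .
\]
The function $\sqrt h\,\eta(h)$ is decreasing, and $\eta(h)\ge1/(2h)$ for $h\ge1$.

\begin{proposition}\label{prop:round}
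Assume \eqref{eq:P}, and let $\nu$ be a probability measure with support of size $n\ge64/p$. Then some probability measure, supported on at most $7n/8$ of these points, is $O(\eta(pn))$-close to $\nu$.
\end{proposition}

\begin{proof}
Put $h:=pn$. Call a point $x$ of the support \emph{light} if $\nu(x)\le2/n$. The set $L$ of light points has size at least $n/2$, and we color only these points.

\medskip\noindent{\bf The constraints.}
Let $s_i:=2^ip$ for $0\le i\le\lceil\log_2(1/p)\rceil$, and let $J:=\lceil\log_2n\rceil$. For $0\le j\le J$, let $\PP_{i,j}$ be an inclusion-maximal $(s_i,2^{-j}s_i)$-packing for $\nu$. By maximality, every range of measure at most $s_i$ differs from some member of $\PP_{i,j}$ by a set of measure at most $2^{-j}s_i$.

For $j\ge1$, assign to each $\sigma\in\PP_{i,j}$ a \emph{parent} $\sigma'\in\PP_{i,j-1}$ with $\nu(\sigma\triangle\sigma')\le2^{1-j}s_i$. For $j=0$ let the parent be $\emptyset$, which satisfies the same inequality. Define $v_{i,j,\sigma}\in\reals^L$ by $v_{i,j,\sigma}(x):=\nu(x)(\one_\sigma(x)-\one_{\sigma'}(x))$. The points of $L$ are light and $1/n\le s_i/h$, so
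\begin{equation}\label{eq:norm}
\|v_{i,j,\sigma}\|_2^2\le\frac2n\cdot2^{1-j}s_i\le\frac{4s_i^2}{2^jh}.
\end{equation}
Put $b_j:=512\,\Phi2^{jd}/h$, and give $v_{i,j,\sigma}$ the threshold $\lambda_j:=\sqrt{32\max\{0,\ln b_j\}}$. Add one more vector, $(\nu(x))_{x\in L}$, with threshold $0$.

By \eqref{eq:P}, $\sum_i|\PP_{i,j}|\le2\Phi2^{jd}/p=nb_j/256$. Since $b_{j+1}\ge2b_j$, the sum in Lemma~\ref{lem:LM} is at most
\[
1+\frac n{256}\sum_j\min\{b_j,1/b_j\}\le1+\frac n{64}\le\frac{|L|}{16}.
\]
Let $y$ be the vector given by that lemma with $\delta=1/n$, extended by zero outside $L$. After replacing $y$ by $-y$ if necessary, at least $n/8$ points satisfy $y_x\le-1+1/n$. Put $\tilde\nu(x):=(1+y_x)\nu(x)$. The added vector ensures that $\tilde\nu$ is a probability measure.

\medskip\noindent{\bf The error.}
Given $\tau\in\R$, take the least $i$ with $\nu(\tau)\le s_i$, so that $s_i\le2\max\{\nu(\tau),p\}$. Choose $\sigma\in\PP_{i,J}$ with $\nu(\tau\triangle\sigma)\le s_i/n$, and follow the parents from $\sigma$ down to $\emptyset$. By telescoping and \eqref{eq:norm},
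\[
|\tilde\nu(\tau)-\nu(\tau)|=\Bigl|\sum_{x\in\tau}\nu(x)y_x\Bigr|\le\frac{s_i}n+\frac{2s_i}{\sqrt h}\sum_{j\ge0}2^{-j/2}\lambda_j .
\]
If $b_0>1$, then $\lambda_j=O(\sqrt{\ln b_0+j})$, and the last sum is $O(\sqrt{1+\ln b_0})$. If $b_0\le1$, let $j_0$ be the first index with $b_{j_0}>1$. Then $\lambda_j=0$ for $j<j_0$, $\lambda_{j_0+r}=O(\sqrt{r+1})$, and $2^{-j_0}<b_0^{1/d}$, so the sum is $O(b_0^{1/(2d)})$. In both cases the sum is $O(\sqrt h\,\eta(h))$. As $1/n\le1/h\le2\eta(h)$, the measure $\tilde\nu$ is $O(\eta(h))$-close to $\nu$.

Finally, the points with $y_x\le-1+1/n$ have total $\tilde\nu$-measure at most $1/n$. Delete them and renormalize. This changes the measure of any set by at most $1/n=p/h\le2p\,\eta(h)$.
\end{proof}

\subsection{Deriving the Relative Approximation}

\begin{proposition}\label{prop:iterate}
A range space satisfying \eqref{eq:P} has a weighted relative $(p,\eps)$-approximation of size $O(N(p,\eps,\Phi))$.
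\end{proposition}

\begin{proof}
Put $\xi:=\eps^2\Phi$, $\ell:=\ln(1+\xi^{1/(d+1)})$, and $h^*:=K\ell/\eps^2$, for a large constant $K\ge128$. Since $\xi^{1/(d+1)}\ge\eps$, we have $h^*\ge64$. Note that $\Phi/h^*=\xi/(K\ell)$.

If $\xi\le1$, then $K\ell\ge\xi^{1/(d+1)}$, and so $(\Phi/h^*)^{1/d}\le\xi^{1/(d+1)}$. If $\xi>1$, then $K\ell\ge1$, and so $(\Phi/h^*)^{1/d}\le\xi^{2/(d+1)}$. Either way $\ln(1+(\Phi/h^*)^{1/d})\le2\ell$, that is, $\eta(h^*)\le\eps\sqrt{2/K}$.

Start from $\overline X$, and apply Proposition~\ref{prop:round} as long as the support has more than $h^*/p$ points. The round that comes $r$ rounds before the last one has $pn\ge(8/7)^rh^*$, and hence error $O((7/8)^{r/2}\eta(h^*))$. For large $K$ these errors sum to at most $\eps/2$, and \eqref{eq:compose} completes the proof.
\end{proof}

Now let $(X,\R)$ be well behaved. As in~\cite{Ezra13}, we first replace $X$ by an unweighted relative $(p,\eps/4)$-approximation $F$. By~\cite{LLS01,HS11}, a random sample of size $n_0=O(\log(2/p)/(p\eps^2))$ has this property with constant probability; if $|X|\le n_0$ we take $F=X$. The traces on $F$ satisfy \eqref{eq:P} with $\Phi=O(\phi(n_0))$, and we apply Proposition~\ref{prop:iterate} to them with error $\eps/4$. Scaling $\eps$ or $\Phi$ by a constant changes $N$ by at most a constant factor, so we obtain:

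\begin{theorem}\label{thm:upper}
For all $0<p,\eps<1$, every $(\phi,c)$-well-behaved range space has a weighted relative $(p,\eps)$-approximation of size $O(N(p,\eps,\phi(n_0)))$, where $n_0=O(\log(2/p)/(p\eps^2))$. If $\phi$ is slowly growing, this is
\[
O\left(\frac1{p\eps^2}\ln\left(1+\bigl(\eps^2\phi(1/(p\eps))\bigr)^{1/(c+2)}\right)\right).
\]
\end{theorem}

For slowly growing $\phi$ we have $\phi(1/(p\eps))=O(\phi(1/p)+\phi(1/\eps))$ and $\eps^2\phi(1/\eps)=O(1)$. The bound is therefore always $O(\log(2\phi(1/p))/(p\eps^2))$.

\paragraph{A polynomial-time algorithm.}
Suppose that the ranges are listed explicitly. The sample $F$ can be checked directly, the packings can be built greedily, and each of the $O(\log|F|)$ rounds makes one call to Lemma~\ref{lem:LM}. The expected number of arithmetic operations is thus polynomial in $|X|$ and $|\R|$.

\paragraph{Applications.}
The following consequences are proved in Appendix~\ref{app:applications}.

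\begin{corollary}\label{cor:halfspaces}
For fixed $D\ge2$, points and halfspaces in $\reals^D$ admit weighted relative $(p,\eps)$-approximations of size $O\bigl(p^{-(D+\lfloor D/2\rfloor)/(D+1)}\eps^{-2D/(D+1)}\bigr)$. For $D=2$ and $D=3$ the bounds are $O(1/(p\eps^{4/3}))$ and $O(1/(p\eps^{3/2}))$, and these two are tight for all $p$ and all $\eps$ below a constant.
\end{corollary}

\begin{corollary}\label{cor:dual}
Dual range spaces of pseudo-disks and points in the plane admit weighted relative $(p,\eps)$-approximations of size $O(1/(p\eps^{4/3}))$. For $\alpha$-fat triangles, with $\alpha$ fixed, the size is $O\bigl((\log^*\frac2{p\eps})^{1/3}/(p\eps^{4/3})\bigr)$.
\end{corollary}

\begin{corollary}\label{cor:boxes}
Points and axis-parallel boxes in two and three dimensions admit weighted relative $(p,\eps)$-approximations of size $O(\log\log(4/p)/(p\eps^2))$.
\end{corollary}

\section{The Lower Bound}

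The lower bound holds for arbitrary real weights. Given $w:X\to\reals$ satisfying \eqref{eq:def}, put $z_x:=1-|X|w(x)$, and write $z(S):=\sum_{x\in S}z_x$. Then $z_x=1$ outside the support of $w$, and
\begin{equation}\label{eq:z}
|z(\tau)|\le\eps\max\{|\tau|,p|X|\}\qquad\text{for all }\tau\in\R .
\end{equation}
Call a real vector \emph{spread} if at least a quarter of its coordinates have absolute value at least $1$. A small support makes $z$ spread, and we shall see that this contradicts \eqref{eq:z}.

\subsection{The Building Blocks}

A \emph{$\rho$-random} subset contains each element independently with probability $\rho$. The next three lemmas are proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:random}
There are absolute constants $0<a<1<C_0$ with the following property. Let $S_1,\ldots,S_M$ be independent $\rho$-random subsets of $[n]$, where $\rho\le1/2$ and $\rho n\ge C_0$.
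\begin{enumerate}
\item[(i)] If $M\ge C_0n$, then with probability at least $0.9$, every spread $z\in\reals^n$ has $|z(S_i)|\ge a\sqrt{\rho n}$ for at least half of the indices $i$.
\item[(ii)] If $1\le\lambda\le\rho n/C_0$ and $M\ge C_0e^{2\lambda}n$, then with probability at least $0.9$, every spread $z\in\reals^n$ has $|z(S_i)|\ge a\sqrt{\lambda\rho n}$ for some $i$.
\end{enumerate}
\end{lemma}

Sparse random sets have too many small traces for our purpose, but their complements do not. Taking complements gives the following gadget.

\begin{lemma}\label{lem:gadget}
There are positive constants $\alpha,a_1,u_0$, depending only on $c$, with the following property. For all $u\ge u_0$ and $1\le t\le u^\alpha$, there is a range space $(G,\G)$ with $g=\lceil tu^d\rceil$ points and $O(g)$ ranges such that:
\begin{enumerate}
\item[(a)] Every spread $z\in\reals^G$ has $|z(\sigma)|\ge a_1\sqrt{g/u}$ for some $\sigma\in\G$.
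\item[(b)] An $m$-point subset has $O(tmk^c)$ traces of size at most $k$, and only $O(mk^c)$ if $m\le u^\alpha$.
\end{enumerate}
\end{lemma}

The last lemma supplies the hypergraph on whose edges we place the gadget.

\begin{lemma}\label{lem:sparse}
There are absolute constants $p_0,C_1>0$ with the following property. Let $p\le p_0$, $n\le p^{-4}$, $1\le\Delta\le p^{-1/4}$, and $h:=pn\ge C_1\ln(2\Delta)$. Put $M:=\lceil\Delta/p\rceil$, and let $G$ be a set of size $g\ge1$. Let $S_{i,y}$, for $i\in[M]$ and $y\in G$, be independent $(p/g)$-random subsets of $[n]$, and put $E_i:=\bigcup_yS_{i,y}$. With probability at least $1/2$, there is $X\subseteq[n]$ with $|X|\ge3n/4$ such that:
\begin{enumerate}
\item[(a)] For each $i$, the sets $S_{i,y}\cap X$ are pairwise disjoint, and $|E_i\cap X|\le3h$.
\item[(b)] For each $m$-point set $Y\subseteq X$, the sum $I(Y):=\sum_{i:\,|E_i\cap Y|\ge2}|E_i\cap Y|$ is at most $100\Delta m$, and at most $20m$ if $m\le p^{-1/8}$.
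\end{enumerate}
\end{lemma}

\subsection{Deriving the Lower Bound}

\begin{theorem}\label{thm:lower}
For every $c>0$ and every slowly growing $\phi$, there are constants $A,\eps_0>0$ with the following property. For all $0<p<1$ and $0<\eps\le\eps_0$, there is a $(\phi,c)$-well-behaved range space, with constant $A$, in which every weighted relative $(p,\eps)$-approximation has size $\Omega\bigl(N(p,\eps,\phi(1/(p\eps)))\bigr)$.
\end{theorem}

\begin{proof}
Put $\Phi:=\phi(1/(p\eps))$ and $N:=N(p,\eps,\Phi)$. We first fix a small constant $b>0$ and large constants $C_2,C_3$, and then take $\eps_0$ sufficiently small.

\medskip\noindent{\bf (i) $p\ge\eps$.}
Put $t:=\Phi$ and $u:=(b/(\eps^2\Phi))^{1/(d+1)}$. Here $\Phi\le\phi(\eps^{-2})$ is polylogarithmic in $1/\eps$. Hence $u\ge\eps^{-1/(d+1)}\ge u_0$ and $t\le u^\alpha$, and slow growth gives $t=O(\phi(m))$ for all $m>u^\alpha$. The gadget of Lemma~\ref{lem:gadget} is therefore well behaved. So is the disjoint union $(X,\R)$ of $\lfloor1/p\rfloor$ copies of it, in which each range lies in a single copy.

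If $w$ has size at most $|X|/2$, then $z$ is spread on some copy. Since $gu\le2b/\eps^2$, this copy contains a range $\tau$ with
\[
|z(\tau)|\ge a_1\sqrt{g/u}\ge a_1\eps g/\sqrt{2b}>\eps g .
\]
This contradicts \eqref{eq:z}, because $|\tau|\le g$ and $p|X|\le g$. So the size exceeds $|X|/2\ge g/(4p)\ge b/(4p\eps^2u)=\Omega(N)$.

\medskip\noindent{\bf The range space for $p<\eps$.}
Now $\Phi\le\phi(p^{-2})$ is polylogarithmic in $1/p$, and $\Phi=O(\phi(m))$ for all $m>p^{-1/8}$. In each of the two remaining cases we choose $n$, a value $\Delta=O(\Phi)$, and a range space $(G,\G)$ with $O(mk^c)$ traces of size at most $k$ on any $m$ points. We take $X$ from Lemma~\ref{lem:sparse}, with the ranges
\[
\tau_{i,\sigma}:=X\cap\bigcup_{y\in\sigma}S_{i,y},\qquad i\in[M],\ \sigma\in\G .
\]

To see that this space is well behaved, let $Y\subseteq X$ have $m$ points, and put $Y_i:=\{y\in G:S_{i,y}\cap Y\ne\emptyset\}$. By disjointness, $|Y_i|\le|E_i\cap Y|$, and the trace $\tau_{i,\sigma}\cap Y$ has at least $|\sigma\cap Y_i|$ points. For fixed $i$, this trace is determined by $\sigma\cap Y_i$. Hence there are $O(I(Y)k^c)$ traces of size between $2$ and $k$, and at most $m+1$ smaller ones. By Lemma~\ref{lem:sparse}(b), the total is $O(m\phi(m)k^c)$.

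Suppose that $w$ has size at most $n/2$. Extend $z$ by zero to $[n]$. It is spread, because $|X|\ge3n/4$. By \eqref{eq:z} and Lemma~\ref{lem:sparse}(a),
\begin{equation}\label{eq:3h}
|z(\tau)|\le3\eps h\qquad\text{for every range }\tau .
\end{equation}
Below we fix an outcome of the random sets for which both Lemma~\ref{lem:sparse} and the relevant part of Lemma~\ref{lem:random} hold, and we contradict \eqref{eq:3h}.

\medskip\noindent{\bf (ii) $p<\eps$ and $\eps^2\Phi\le C_3$.}
Put
\[
f:=\min\{C_2\Phi,\ b\eps^{-2}u_0^{-(d+1)}\},\qquad u:=\bigl(b/(\eps^2f)\bigr)^{1/(d+1)} .
\]
Then $f\ge C_2$, $f=\Theta(\Phi)$ and $u\ge u_0$. Let $(G,\G)$ be the gadget with this $u$ and with $t=1$. Put $n:=\lceil fg/p\rceil$ and $\Delta:=2C_0f$. Then $fg\le h\le2fg$ and $hu\le4b/\eps^2$. In particular $n\le p^{-3}$ and $h\ge f\ge C_1\ln(2\Delta)$, so Lemma~\ref{lem:sparse} applies.

There are $Mg\ge C_0n$ sets $S_{i,y}$, each of expected size $h/g\ge C_0$. By Lemma~\ref{lem:random}(i), at least half of them satisfy $|z(S_{i,y})|\ge a\sqrt{h/g}$. Thus, for some $i$, the vector $\bigl(z(S_{i,y})/(a\sqrt{h/g})\bigr)_{y\in G}$ is spread. Lemma~\ref{lem:gadget}(a) then gives $\sigma\in\G$ with
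\[
|z(\tau_{i,\sigma})|=\Bigl|\sum_{y\in\sigma}z(S_{i,y})\Bigr|\ge aa_1\sqrt{h/u}\ge\frac{aa_1\eps h}{2\sqrt b}>3\eps h ,
\]
contradicting \eqref{eq:3h}. So the size exceeds $n/2\ge b/(2p\eps^2u)=\Omega(N)$.

\medskip\noindent{\bf (iii) $p<\eps$ and $\eps^2\Phi>C_3$.}
Let $G$ be a single point and $\G=\{G\}$, so that the ranges are the sets $E_i\cap X$. Put
\[
\Delta:=\Phi,\qquad\lambda:=\tfrac14\ln(\eps^2\Phi)\ge1,\qquad n:=\lceil b\lambda/(p\eps^2)\rceil .
\]
Then $b\lambda/\eps^2\le h\le2b\lambda/\eps^2$ and $\ln\Delta=4\lambda+2\ln(1/\eps)$. For small $\eps_0$, Lemma~\ref{lem:sparse} therefore applies, and $\lambda\le h/C_0$. For large $C_3$ we also have
\[
M/n\ge\Delta/h\ge e^{4\lambda}/(2b\lambda)\ge C_0e^{2\lambda}.
\]
By Lemma~\ref{lem:random}(ii), some $i$ has $|z(E_i)|\ge a\sqrt{\lambda h}\ge a\eps h/\sqrt{2b}>3\eps h$, contradicting \eqref{eq:3h}. So the size exceeds $n/2=\Omega(N)$.
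\end{proof}

\section{Unweighted Approximations}

Without weights we need full colorings. The following size-sensitive discrepancy bound is proved in Appendix~\ref{app:disc}.

\begin{lemma}\label{lem:disc}
Let $(Y,\R)$ be $(\phi,c)$-well behaved, with $|Y|=n\ge2$, and let $h>0$. There is a coloring $\chi:Y\to\{-1,1\}$ such that every $\tau\in\R$ satisfies
\[
|\chi(\tau)|=O\left(\phi(n)^{1/(2d)}\left(\frac{\log n}h\right)^{(d+1)/(2d)}\right)\cdot\max\{|\tau|,h\}.
\]
\end{lemma}

\begin{theorem}\label{thm:unweighted}
Let $n_0$ be as in Theorem~\ref{thm:upper}.
\begin{enumerate}
\item[(i)] Every $(\phi,c)$-well-behaved range space has an unweighted relative $(p,\eps)$-approximation of size
\[
O\left(\frac{\phi(n_0)^{1/(d+1)}\log(2/(p\eps))}{p\eps^{2d/(d+1)}}\right).
\]
\item[(ii)] For every $c>0$, all $p$, and all $\eps$ below a constant, there is a $(1,c)$-well-behaved range space in which every unweighted relative $(p,\eps)$-approximation has size
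\[
\Omega\left(\frac{\log(1/(p\eps))}{p\eps^{2d/(d+1)}\log(1/\eps)}\right).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the halving method of~\cite{MWW93}. Add $X$ to the ranges, and start from the sample $F$ used for Theorem~\ref{thm:upper}. Given the current set $Y$, of size $n$, apply Lemma~\ref{lem:disc} with $h=pn$. We get $|\chi(\tau\cap Y)|/n\le\theta_n\max\{\overline Y(\tau),p\}$ for all $\tau$, where
\[
\theta_n=O\left(\phi(n_0)^{1/(2d)}\bigl(\log n_0/(pn)\bigr)^{(d+1)/(2d)}\right).
\]
The smaller color class $Y'$ satisfies
\[
\overline{Y'}(\tau)=\frac{\overline Y(\tau)\pm\chi(\tau\cap Y)/n}{1-|\chi(Y)|/n},
\]
so $\overline{Y'}$ is $4\theta_n$-close to $\overline Y$ whenever $\theta_n\le1/2$. Repeat as long as $n>K\phi(n_0)^{1/(d+1)}\log n_0/(p\eps^{2d/(d+1)})$. The errors are dominated by a geometric series, whose sum is at most $\eps/4$ for a large constant $K$. Now apply \eqref{eq:compose}.

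\medskip
(ii) We arrange gadgets in a tree, in the spirit of the tree hypergraphs that are known to have large discrepancy (see, e.g.,~\cite{Pal10}). Take the gadget of Lemma~\ref{lem:gadget} with $t=1$ and $u=(b/\eps^2)^{1/(d+1)}$, for a small constant $b$. Then $g=\Theta(\eps^{-2d/(d+1)})$, and every spread vector $z$ has $|z(\sigma)|>2\eps g$ for some $\sigma\in\G$.

Let $\Sigma:=\G\times\{+,-\}$. The nodes of the tree are the words over $\Sigma$ of length less than $H$, and each node $v$ carries its own copy $G_v$ of $G$. Each word $(\sigma_1,e_1)\cdots(\sigma_H,e_H)$ defines two ranges, $\tau^+$ and $\tau^-$. The range $\tau^e$ is the union, over all $i$ with $e_i=e$, of the copy of $\sigma_i$ at the prefix of length $i-1$.

A nonempty trace on a set $Y$ is determined by the sign $e$, the deepest node $v$ at which the trace has a point, and its part in $G_v$. Hence the number of traces of size at most $k$ is $1+\sum_vO(|Y\cap G_v|k^c)=O(|Y|k^c)$.

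Choose the largest $H\ge1$ for which the number $T$ of nodes is at most $1/p$. Since $|\Sigma|=\eps^{-O(1)}$, we have $H=\Omega(1+\log(1/p)/\log(1/\eps))$. Let $(X,\R)$ consist of $\lfloor H/(pT)\rfloor$ disjoint copies of the tree. Then $Hg/(2p)\le|X|\le Hg/p$, and every range has at most $Hg$ points.

Suppose that $\overline Z$ is an approximation with $|Z|\le|X|/2$. Every coordinate of $z$ is then either $1$ or $1-|X|/|Z|\le-1$, so $z$ is spread on \emph{every} $G_v$. Walk down one of the trees. At each node choose $\sigma$ whose copy at that node has $|z(\sigma)|>2\eps g$, and append the letter $(\sigma,\operatorname{sign}z(\sigma))$. The resulting word has $z(\tau^+)-z(\tau^-)>2\eps Hg$, contradicting \eqref{eq:z}. Hence $|Z|>Hg/(4p)$.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} settle the weighted problem for well-behaved range spaces, up to constant factors. For unweighted approximations and constant $\phi$, a gap of order $\log(1/\eps)$ remains. The range space in Theorem~\ref{thm:unweighted}(ii) is abstract, and we do not know whether halfplanes require weights to attain the size $O(1/(p\eps^{4/3}))$. We also leave open whether Corollary~\ref{cor:halfspaces} is tight for $D\ge4$ and small $\eps$.

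\appendix
\section{The Lower Bound Lemmas}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:random}}

We use two classical facts.
\begin{itemize}
\item If $|z_1|,\ldots,|z_r|\ge1$, then the number of subsets of $[r]$ whose sum lies in a given open interval of integer length $\ell$ is at most the sum of the $\ell$ largest binomial coefficients $\binom ri$ (Erd\H{o}s~\cite{Erd45}).
\item If $B$ is binomial with parameters $r$ and $1/2$, with $r$ even, then $\Prob\{B\ge r/2+j\}\ge\frac1{15}e^{-16j^2/r}$ for all integers $0\le j\le r/8$~\cite[Proposition 7.3.2]{MV}.
\end{itemize}

Fix a spread $z$, and an even integer $r\in[\rho n/8,\rho n/4]$. Generate a $\rho$-random set $S$ by drawing a $2\rho$-random set $S'$ and keeping each of its elements according to a fair coin. By Chernoff's bound, with probability at least $0.9$ the set $S'$ contains $r$ elements $x$ with $|z_x|\ge1$. Condition on such an $S'$, and on all coins other than those of these $r$ elements. The first fact, with $\ell=2j-1$, gives for every integer $j\ge1$
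\[
\Prob\{|z(S)|\ge j-\tfrac12\}\ge0.9\cdot\Prob\{|B-r/2|\ge j\}.
\]
Each value of $B$ has probability at most $1/\sqrt r$, so for $j=\lfloor\sqrt r/20\rfloor$ the right-hand side is at least $0.8$. For $j=\lfloor\sqrt{\lambda r}/4\rfloor$ it is at least $e^{-\lambda}/10$, by the second fact. Thus, for suitable $a$ and $C_0$,
\[
\Prob\{|z(S)|\ge a\sqrt{\rho n}\}\ge0.8,\qquad\Prob\{|z(S)|\ge a\sqrt{\lambda\rho n}\}\ge e^{-\lambda}/10 .
\]

To treat all $z$ at once, regard $\one_S$ as a random point of $\reals^n$. Each event above is a union of two halfspaces, and such unions form a class of VC-dimension $O(n)$. With probability at least $0.9$, $O(n)$ independent samples estimate the probabilities of all members of this class to within $1/4$~\cite{VC71}. This proves (i). With probability at least $0.9$, $O((n/q)\log(1/q))$ independent samples hit every member of probability at least $q$~\cite{HW87}. Taking $q=e^{-\lambda}/10$ proves (ii).\qed

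\subsection{Proof of Lemma~\ref{lem:gadget}}

Put $r:=\lfloor d\rfloor+1$, $\beta:=(r-d)/2$, and $\alpha:=\beta/(r+2)$. Let $S_1,\ldots,S_M$ be independent $(1/u)$-random subsets of $G$, where $M:=\lceil C_0g\rceil$. The ranges are $G$ and the sets $G\setminus S_i$. For large $u_0$ we have $g/u\ge u^c\ge C_0$ and $g\le M\le u^{d+1}$.

Since $z(S_i)=z(G)-z(G\setminus S_i)$, Lemma~\ref{lem:random}(i) gives (a), with $a_1=a/2$, with probability at least $0.9$.

For (b), fix an $m$-point set $Y$. We may assume $m\ge4d+8$, as smaller sets have $O(1)$ traces. Let $U$ be the number of indices $i$ with $|S_i\cap Y|\ge m/2$, and let $V$ be the number with $|S_i\cap Y|\ge r$. Both are binomial, and a binomial variable of mean $\mu$ reaches an integer $\ell$ with probability at most $\mu^\ell/\ell!$. We claim that each of the following bounds fails with probability at most $u^{-(d+2)m}$.
\begin{itemize}
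\item $U=O(m)$. Indeed, $\EE U\le M2^mu^{-m/2}\le u^{d+1-m/4}\le1/u$.
\item $V=O(m)$ if $m\le u^\alpha$. Indeed, $\EE V\le M(m/u)^r=O(u^{\alpha(r+1)-2\beta})$, which is at most $u^{-\beta}$.
\item $V=O(tm^d)$ if $m>u^\alpha$. Indeed, $\EE V\le M\min\{1,m/u\}^r\le M(m/u)^d=O(tm^d)$. So $V$ exceeds a suitable multiple of $tm^d$ with probability at most $2^{-m^d}$, and $m^{d-1}\ge u^{\alpha c}\ge(d+2)\log_2u$.
\end{itemize}
There are at most $u^{(d+1)m}$ sets of size $m$. Hence these bounds hold for all $Y$ with probability at least $1-2/(u-1)$, and we fix an outcome for which (a) holds as well.

If $k<m/2$, there are at most $U=O(m)$ traces of size at most $k$. If $k\ge m/2$, we count all traces. Those that omit fewer than $r$ points of $Y$ number $O(m^{r-1})=O(m^d)$, and there are at most $V$ others. Since $m^d\le2^cmk^c$, this proves (b).\qed

\subsection{Proof of Lemma~\ref{lem:sparse}}

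The sets $E_i$ are independent $p'$-random sets, for some $p'\le p$, and $Mp\le2\Delta$. Discard a point of $[n]$ in each of the following events.
\begin{itemize}
\item It lies in more than $100\Delta$ sets $E_i$. This has probability at most $1/50$, by Markov's inequality.
\item It lies in two sets $S_{i,y},S_{i,y'}$ with the same $i$. This has probability at most $Mp^2\le2p^{3/4}$.
\item It lies in a set $E_i$ of size greater than $3h$. This has probability at most $2\Delta e^{-h/3}$, by Chernoff's bound applied to the other $n-1$ points.
\end{itemize}
For suitable $p_0$ and $C_1$ these probabilities sum to at most $1/16$. So with probability at least $3/4$, the set $X$ of remaining points has size at least $3n/4$. It satisfies (a) and the first bound in (b).

Now fix $Y\subseteq[n]$ of size $m\le p^{-1/8}$, and put $\theta:=p^{-1/4}$. Write $I(Y)=\sum_iW_i$, where $W_i=|E_i\cap Y|$ if this is at least $2$, and $W_i=0$ otherwise. Since $\theta pm\le1$,
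\[
\EE\theta^{W_i}\le1+\sum_{j\ge2}\frac{(\theta pm)^j}{j!}\le1+(\theta pm)^2 .
\]
By independence, $\EE\theta^{I(Y)}\le\exp(M(\theta pm)^2)\le e^2$, and so $\Prob\{I(Y)\ge20m\}\le e^2p^{5m}$. There are at most $p^{-4m}$ sets of size $m$. The second bound in (b) therefore fails with probability at most $e^2\sum_{m\ge1}p^m\le1/4$.\qed

\section{Proof of Lemma~\ref{lem:disc}}\label{app:disc}

Put $\Phi:=\phi(n)$ and $m_\tau:=\max\{|\tau|,h\}$. Let $\mathbf M$ be the matrix with rows $\one_\tau/m_\tau$, for $\tau\in\R$. It has $n^{O(1)}$ rows. By a consequence of Banaszczyk's theorem~\cite{Ban98} due to Matou\v{s}ek, Nikolov and Talwar~\cite{MNT20}, some coloring satisfies $\|\mathbf M\chi\|_\infty=O(\gamma_2(\mathbf M)\sqrt{\log n})$. By~\cite[Theorem 9]{LSS08}, the factorization norm $\gamma_2$ is given by
\[
\gamma_2(\mathbf M)=\max_{P,Q}\|P^{1/2}\mathbf MQ^{1/2}\|_* ,
\]
where $P,Q$ are nonnegative diagonal matrices of trace $1$, and $\|\cdot\|_*$ is the sum of the singular values. Put $\Lambda:=\lfloor\log_2n\rfloor+1$, and fix $P$ and $Q$. It suffices to prove that
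\begin{equation}\label{eq:nuclear}
\|P^{1/2}\mathbf MQ^{1/2}\|_*=O\bigl(h^{-1/2}(\Phi\Lambda/h)^{1/(2d)}\bigr).
\end{equation}

\paragraph{A partition into blocks.}
Number the points so that the diagonal entries of $Q$ satisfy $q_1\ge\cdots\ge q_n$. For $0\le l<\Lambda$, let $Y_l$ consist of the points with numbers in $[2^l,2^{l+1})$. Monotonicity gives $\sum_l|Y_l|\,q_{2^l}\le2$.

Put $s_i:=2^ih/\Lambda$ for $i\ge0$. Let $\R_{l,i}$ consist of the ranges $\tau$ for which $i$ is the least index with $|\tau\cap Y_l|\le s_i$. For fixed $\tau$ and $i$, at most $2m_\tau/s_i$ indices $l$ have $\tau\in\R_{l,i}$. For $i=0$ this holds because $\Lambda=h/s_0$, and for $i\ge1$ because each such $l$ has $|\tau\cap Y_l|>s_i/2$. Therefore the numbers $W_{l,i}:=\sum_{\tau\in\R_{l,i}}P_{\tau\tau}/m_\tau^2$ satisfy
\begin{equation}\label{eq:W}
\sum_lW_{l,i}\le\frac2{hs_i}.
\end{equation}

\paragraph{A single block.}
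Let $\mathbf B_{l,i}$ be the submatrix of $P^{1/2}\mathbf M$ with rows $\R_{l,i}$ and columns $Y_l$, and put $s:=\min\{s_i,|Y_l|\}$. Build packings and parents as in Proposition~\ref{prop:round}, for the uniform measure on $Y_l$ and the traces of size at most $s$. The $j$th packing has separation $2^{-j}s$ points, and we continue until this is less than $1$. This writes each $\one_{\tau\cap Y_l}$ as a telescoping sum. Its $j$th term has squared norm at most $2^{1-j}s$, and by Lemma~\ref{lem:packing} it takes only $O(\Phi2^{jd}|Y_l|/s)$ values as $\tau$ varies.

Accordingly $\mathbf B_{l,i}=\sum_j\mathbf B^{(j)}$, where $\mathbf B^{(j)}$ has rank $O(|Y_l|\min\{1,\Phi2^{jd}/s\})$ and squared Frobenius norm at most $2^{1-j}sW_{l,i}$. Since $\|\mathbf B\|_*\le\sqrt{\operatorname{rank}\mathbf B}\,\|\mathbf B\|_F$ for every matrix $\mathbf B$,
\[
\|\mathbf B_{l,i}\|_*=O\Bigl(\sqrt{|Y_l|W_{l,i}}\sum_j\min\{2^{-j}s,\ \Phi2^{jc}\}^{1/2}\Bigr)
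=O\Bigl(\sqrt{|Y_l|W_{l,i}\,s_i}\,(\Phi/s_i)^{1/(2d)}\Bigr).
\]
In the last step we summed two geometric series that meet at $2^{jd}=s/\Phi$, and used $s\le s_i$.

\paragraph{Putting the bounds together.}
By the triangle inequality, the Cauchy--Schwarz inequality over $l$, and \eqref{eq:W},
\[
\|P^{1/2}\mathbf MQ^{1/2}\|_*\le\sum_{i,l}\sqrt{q_{2^l}}\,\|\mathbf B_{l,i}\|_*=O\Bigl(h^{-1/2}\sum_{i\ge0}(\Phi/s_i)^{1/(2d)}\Bigr).
\]
Since $s_i=2^ih/\Lambda$, this is \eqref{eq:nuclear}.\qed

\section{Applications}\label{app:applications}

\subsection{Points and Halfspaces}

Halfspaces in $\reals^D$ induce $O(m^{\lfloor D/2\rfloor}k^{\lceil D/2\rceil})$ traces of size at most $k$ on $m$ points~\cite{CS89}. By Lemma~\ref{lem:packing}, property \eqref{eq:P} holds with $d=D$ and $\Phi=O(p^{1-\lfloor D/2\rfloor})$. Proposition~\ref{prop:iterate} and the inequality $\ln(1+x)\le x$ give the upper bound in Corollary~\ref{cor:halfspaces}.

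For the lower bound we use a theorem of Alexander~\cite{Ale90}. Let $G\subset\reals^D$ be a finite set with minimum distance $\delta_1$ and diameter $\delta_2$, and let $z\in\reals^G$ have sum zero. Then some halfspace trace $\sigma$ satisfies $|z(\sigma)|=\Omega(\sqrt{\delta_1/\delta_2}\,\|z\|_2)$.

Let $G=[q]^D$ and $g=q^D$, where $q=\lfloor b\eps^{-2/(D+1)}\rfloor$ for a small constant $b$. Choose $\lfloor1/p\rfloor$ distinct points $v\in\reals^{D-1}$, and let $X$ be the union of the images of $G$ under the affine maps
\[
T_v(x',x_D):=\bigl(v+\delta x',\ \|v\|^2+2\delta\langle v,x'\rangle+\delta^2x_D\bigr).
\]
As $\delta\to0$, the image under $T_v$ of a fixed lower halfspace tends to the halfspace below the tangent hyperplane of the paraboloid $x_D=\|x'\|^2$ at $(v,\|v\|^2)$. The other copies of $G$ tend to points strictly above that hyperplane. So for small $\delta$, every lower-halfspace trace of a single copy, including the whole copy, is a range of $X$.

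Suppose that $w$ has size at most $|X|/2$. On some copy, $z=1$ at half of the points or more. By \eqref{eq:z}, every lower-halfspace trace $\sigma$ of that copy has $|z(\sigma)|\le\eps g$. Taking complements, every halfspace trace of the copy has $|z(\sigma)|\le2\eps g$. Subtract from $z$ its mean on the copy, which has absolute value at most $\eps$. The resulting vector has sum zero and norm $\Omega(\sqrt g)$, and its halfspace sums are at most $3\eps g$ in absolute value. Alexander's theorem gives $\eps q^D=\Omega(q^{(D-1)/2})$, which is false for small $b$. So the size is $\Omega(1/(p\eps^{2D/(D+1)}))$, matching the upper bound for $D=2,3$.

\subsection{Planar Regions of Nearly-Linear Union Complexity}

If the union of any $m$ of the regions has complexity $O(m\phi(m))$, then the dual range space is $(\phi,1)$-well behaved, by the Clarkson--Shor technique~\cite{CS89} (see~\cite{Ezra13}). We have $\phi=O(1)$ for pseudo-disks~\cite{KLPS86}, and $\phi(m)=O(\log^*m)$ for fat triangles~\cite{AdBES14}. Theorem~\ref{thm:upper}, with $d=2$, gives Corollary~\ref{cor:dual}.

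\subsection{Points and Axis-Parallel Boxes}

It suffices to treat $\reals^3$, where we use a decomposition of the kind introduced in~\cite{AES10}. Pass to an unweighted relative $(p,\eps/4)$-approximation $F$ of size $n=O(\log(2/p)/(p\eps^2))$. Replace the coordinates by ranks, breaking ties arbitrarily; this can only add ranges.

Build a balanced binary tree on the ranks of each axis. A \emph{cell} is the set of points of $F$ that belong to three given nodes, one from each tree. Each point lies in $O(\log^3n)$ cells. An interval of ranks is either a leaf, or the disjoint union of a suffix of a node and a prefix of its sibling. Hence every box trace is a disjoint union of at most eight \emph{pieces}, where a piece is the intersection of a cell with an octant.

Octants induce $O(mk^2)$ traces of size at most $k$ on $m$ points. Indeed, as in~\cite{PT13}, for integer vectors the condition $x\le v$ is equivalent to $\sum_{i=1}^34^{x_i-v_i}\le3$, which defines a halfspace in the coordinates $4^{x_i}$. Summing over the cells, the pieces induce $O(mk^2\log^3n)$ such traces. They are box traces, so their VC-dimension is bounded, and they satisfy \eqref{eq:P} with $d=3$ and $\Phi=O(\log^3n)$.

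Apply Proposition~\ref{prop:iterate} to the pieces, with error $\eps/32$. With respect to boxes, the result is $(\eps/4)$-close to $\overline F$, and hence $\eps$-close to $\overline X$. Since $\eps^2\log^3n=O(\log^3(2/p))$, its size is $O(\log\log(4/p)/(p\eps^2))$. This proves Corollary~\ref{cor:boxes}.

\end{document}
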